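\documentclass[12pt]{article}
\usepackage[margin=72pt]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\kk}{\mathfrak{k}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\cyc}{\sum_{\mathrm{cyc}}}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Definition}[Theorem]{Definition}

\begin{document}
\title{A Short Proof of Weingart's Theorem\\ on Affine Homogeneous Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Weingart showed that the connection--curvature--torsion triples of formal
affine homogeneous spaces are the solutions of two Bianchi identities and an
explicit sequence of further polynomial equations. We give a short,
self-contained proof. All formal covariant derivatives of curvature and
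torsion are collected in one series, and the Lie algebra of the space is
obtained as the annihilator of this series. A single commutator identity
explains why the further equations are necessary, why they are sufficient,
and why finitely many of them are enough.

\medskip
\centerline{\textbf{MSC2020:\quad 53C30;\ 53B05}}
\end{abstract}

\section{Introduction}

An invariant affine connection on a homogeneous space $G/H$ is given by one
linear map $\g\to\End(\g/\h)$, from which curvature and torsion are computed
with the help of the Lie bracket. This description is awkward for comparing
different spaces, since not even the dimension of $\g$ is fixed. Weingart
\cite{W} therefore discards $\g$ and keeps only three tensors
\[
 A\in V^*\otimes\End V,\qquad
 R\in\Lambda^2V^*\otimes\End V,\qquad
 T\in\Lambda^2V^*\otimes V
\]
on a fixed finite-dimensional model $V$ of the tangent space. His main result
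\cite[Theorem 4.8]{W} decides for which triples a Lie algebra can be put back.
In the notation recalled in Section~\ref{triples}, where $\nabla$ is the
formal covariant derivative defined by $A$, it reads:

\medskip\noindent
\textbf{Theorem \ref{main} (Weingart's Equations)}\\
{\itshape
For every triple $(A,R,T)$ on $V$ the following are equivalent.
\begin{enumerate}
\item[\rm(i)] It is the triple of a formal affine homogeneous space with
 respect to some frame and some split.
\item[\rm(ii)] The skew algebra $\End V\oplus V$ defined by $R$ and $T$ has a
 Lie subalgebra containing $A_x\oplus x$ for all $x\in V$.
\item[\rm(iii)] It satisfies the Bianchi identities
 \begin{equation}\label{bianchi}
  d^{(A,T)}T=R\wedge\id,\qquad d^{(A,T)}R=0
 \end{equation}
 and, with $Q_{x,y}:=[A_x,A_y]-A_{A_xy-A_yx-T(x,y)}$, the equations
 \begin{equation}\label{ricci}
  (Q-R)\circledast\nabla^rT=0,\qquad (Q-R)\circledast\nabla^rR=0
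  \qquad\text{for all }r\ge0.
 \end{equation}
\end{enumerate}}

\noindent
If $A,R,T$ are given the weights $1,2,1$, these four equations are visibly
homogeneous of degrees $2$, $3$, $r+3$ and $r+4$.

For $A=0$ the theorem is Nomizu's construction of a Lie algebra from parallel
curvature and torsion \cite{N54}. Following Singer \cite{S}, Nicolodi and
Tricerri \cite{NT} reconstructed locally homogeneous Riemannian spaces from
finitely many derivatives of the curvature. Their method uses an invariant
complement to the isotropy algebra, which has to be assumed already for
indefinite metrics \cite{L}. Mar\'\i n \cite{M} characterized the admissible
tensors when the isotropy group is prescribed; see also
\cite[Section 2.2]{MP}. Weingart's theorem requires neither a complement nor a
prescribed group, and the only earlier proof of it that we know is the one in
\cite{W}.

That proof is a search for the isotropy algebra. It classifies the Lie
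subalgebras in (ii) by three conditions on their intersections with $\End V$,
reads one of these as a fixed point equation for a monotone operation on
subalgebras of $\End V$, reaches the largest admissible fixed point along a
recursively defined filtration, and identifies the steps of this filtration
with stabilizers of covariant derivatives. The link with (i) passes through a
second skew algebra and an isomorphism between the two.

We need none of these steps, because the Lie algebra can be written down at
once. Let $S$ be the series of all $\nabla^rR\oplus\nabla^rT$, and let
$a=X\oplus x$ act on such series by
\[
 L_a\;=\;(\text{action of }X)\;-\;(\text{insertion of }x).
\]
The whole point is that $[L_a,L_b]-L_{[a,b]}$ does not depend on the
endomorphism parts of $a$ and $b$. Hence the annihilator $\{a: L_aS=0\}$ is
closed under the bracket as soon as it contains the brackets of its obvious
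elements $A_x\oplus x$, and this is literally what (\ref{ricci}) says. The same
observation gives the converse, and shows that the equations with
$r<(\dim V)^2$ imply the others.

Several ingredients are borrowed. The annihilator is the formal affine
analogue of Nomizu's algebra of Killing generators of a Riemannian manifold
\cite{N60,N62}, and it coincides with the maximal Lie algebra found in
\cite{W}. Up to sign, $L_a$ imitates Kostant's expression of a Lie derivative
as a covariant derivative plus an endomorphism \cite{K}. Lemmas \ref{dict} and
\ref{jacobi} condense calculations which also occur in \cite{W}. Annihilators
of noncommutative series appear as isotropy algebras in the work of Fliess
\cite{F}, and lowering the order of a series by insertions is a standard device
for rational series \cite{BR}. Our contribution is the use of the commutator
identity in Lemma \ref{comm} in place of the classification, the filtration and
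the fixed point argument. No cited result is used in the proofs.

Section \ref{triples} fixes the definitions and shows that (i) and (ii) are
restatements of each other. Section \ref{series} proves the theorem. Section
\ref{finite} bounds the number of equations and adds parallel geometric
structures. The deformation theory in the last section of \cite{W} is a
separate subject and is not considered here.

\section{Formal Affine Homogeneous Spaces and their Triples}
\label{triples}

The definitions in this section are those of \cite{W}. Throughout, $V$ is a
finite-dimensional real vector space, although any ground field would do. The
Lie algebra $\End V$ acts on $V$ by evaluation, on itself by commutators, on
direct sums componentwise, and on multilinear maps with values in a
representation by
\begin{equation}\label{action}
 (X\star s)(y_1,\dots,y_k)\;=\;X\star\big(s(y_1,\dots,y_k)\big)
 -\sum_{i=1}^k s(y_1,\dots,Xy_i,\dots,y_k).
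\end{equation}
For a $d$-linear map $P$ with values in $\End V$, the tensor $P\circledast s$
has $d$ new arguments in front:
\[
 (P\circledast s)(x_1,\dots,x_d,\,\dots)\;:=\;(P_{x_1,\dots,x_d}\star s)(\dots).
\]
Given a triple $(A,R,T)$, we put $\nabla^0s:=s$ and
$\nabla^{r+1}s:=A\circledast\nabla^rs$. The terms in (\ref{bianchi}) are the
following sums over the cyclic permutations of $x,y,z$, where $\omega$ is $R$
or $T$:
\begin{align*}
 (d^{(A,T)}\omega)(x,y,z)&:=\cyc\Big((A_x\star\omega)(y,z)+\omega(T(y,z),x)\Big),\\
 (R\wedge\id)(x,y,z)&:=\cyc R_{y,z}\,x.
\end{align*}

\begin{Definition}[Formal Affine Homogeneous Spaces]
A formal affine homogeneous space consists of Lie algebras $\g\supset\h$ and a
linear map $\alpha:\g\to\End(\g/\h)$ such that, with $\pi:\g\to\g/\h$ the
projection,
\begin{equation}\label{axioms}
 [\alpha_u,\alpha_v]=\alpha_{[u,v]},\qquad \alpha_u\pi v=\pi[u,v]
 \qquad\text{for }u\in\h,\ v\in\g.
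\end{equation}
A frame is a linear identification of $\g/\h$ with $V$, and a split is a linear
map $\sigma:V\to\g$ with $\pi\sigma=\id$. The triple of the space with respect
to these choices is given by $A_x:=\alpha_{\sigma x}$ and
\begin{equation}\label{rt}
 R_{\pi u,\pi v}=[\alpha_u,\alpha_v]-\alpha_{[u,v]},\qquad
 T(\pi u,\pi v)=\alpha_u\pi v-\alpha_v\pi u-\pi[u,v].
\end{equation}
\end{Definition}

\noindent
The axioms (\ref{axioms}) say exactly that the right hand sides in (\ref{rt})
vanish for $u\in\h$, so $R$ and $T$ are well defined.

\begin{Definition}[The Skew Algebra of a Triple]
For an arbitrary triple $(A,R,T)$ let $W:=\End V\oplus V$ and
$\Omega(x,y):=R_{x,y}\oplus T(x,y)$. We always write $a=X\oplus x$,
$b=Y\oplus y$, $c=Z\oplus z$ for elements of $W$. The bracket of $W$ is
\[
 [a,b]\;:=\;[a,b]_0-\Omega(x,y),\qquad [a,b]_0\;:=\;[X,Y]\oplus(Xy-Yx).
\]
A subalgebra is a subspace closed under $[\ ,\ ]$, and a Lie subalgebra is a
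subalgebra on which the Jacobi identity holds. We put $\hat x:=A_x\oplus x$
and $\hat V:=\{\hat x: x\in V\}$.
\end{Definition}

\noindent
Here $[\ ,\ ]_0$ is the bracket of the Lie algebra of affine maps of $V$, so it
satisfies the Jacobi identity on all of $W$.

\begin{Lemma}[Spaces as Subalgebras]\label{dict}
A triple comes from a formal affine homogeneous space if and only if $W$ has a
Lie subalgebra containing $\hat V$.
\end{Lemma}

\begin{proof}
The formulas (\ref{rt}) state that $u\mapsto\alpha_u\oplus\pi u$ preserves
brackets. The image of this map is therefore a Lie subalgebra of $W$, and it
contains $\hat x$, the image of $\sigma x$.

Conversely, given a Lie subalgebra $\g\supset\hat V$, let $\alpha$ and $\pi$ be
its projections to $\End V$ and $V$, and let $\sigma x:=\hat x$. Then
$\h:=\ker\pi=\g\cap\End V$ is a subalgebra, $\pi$ identifies $\g/\h$ with $V$,
and $\alpha_{\sigma x}=A_x$. The definition of the bracket gives (\ref{rt}),
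whose special case $u\in\h$ is (\ref{axioms}).
\end{proof}

\section{The Series of Covariant Derivatives}
\label{series}

We now fix an arbitrary triple $(A,R,T)$, not assumed to satisfy any equation,
and define a linear map $\Phi$ on $W$ whose kernel is the candidate for the Lie
algebra. One identity will tell us when this kernel is a subalgebra, and a
second one when the Jacobi identity holds on it.

\begin{Definition}[Series and their Operators]
A series is a sequence $s=(s_0,s_1,\dots)$ with
$s_r\in(V^*)^{\otimes r}\otimes\Lambda^2V^*\otimes W$. The order of a nonzero
series is the least $r$ with $s_r\ne0$. We let $\End V$ act on series term by
term and put
\[
 (\iota_xs)_r\;:=\;s_{r+1}(x,\,\dots),\qquad
 L_as\;:=\;X\star s-\iota_xs .
\]
Finally, $S:=(\Omega,\nabla\Omega,\nabla^2\Omega,\dots)$ and $\Phi(a):=L_aS$.
\end{Definition}

\noindent
The definition of $\nabla$ says that $\iota_xS=A_x\star S$. Therefore
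\begin{equation}\label{phi}
 \Phi(a)=(X-A_x)\star S,\qquad\text{in particular}\qquad
 \Phi(\hat x)=0,\quad \Phi([\hat x,\hat y])=(Q-R)_{x,y}\star S .
\end{equation}

\begin{Lemma}[Commutator Identity]\label{comm}
For all $a,b\in W$:
\[
 \Phi([a,b])\;=\;L_a\Phi(b)-L_b\Phi(a)+\Phi([\hat x,\hat y]).
\]
\end{Lemma}

\begin{proof}
Separating the first argument in (\ref{action}) gives
$\iota_y(X\star s)=X\star\iota_ys-\iota_{Xy}s$, that is,
$[X\star,\iota_y]=\iota_{Xy}$. Since $\star$ is a representation, it follows
that
\[
 [L_a,L_b]\;=\;[X,Y]\star\,-\,\iota_{Xy-Yx}+[\iota_x,\iota_y]
 \;=\;L_{[a,b]}+L_{\Omega(x,y)}+[\iota_x,\iota_y].
\]
The last two terms do not involve $X$ or $Y$. Hence
$[L_a,L_b]-L_{[a,b]}=[L_{\hat x},L_{\hat y}]-L_{[\hat x,\hat y]}$. Apply both
sides to $S$ and use $L_{\hat x}S=L_{\hat y}S=0$.
\end{proof}

\begin{Corollary}[Lowering the Order]\label{lower}
Let $\g$ be a subalgebra of $W$ containing $\hat V$. If $\Phi(\g)$ contains a
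series of order $r\ge1$, then it contains one of order $r-1$.
\end{Corollary}

\begin{proof}
Let $s=\Phi(b)$ with $b\in\g$ have order $r$, and choose $x$ with
$s_r(x,\dots)\ne0$. Then $L_{\hat x}s=A_x\star s-\iota_xs$ has order $r-1$. By
Lemma \ref{comm} with $a=\hat x$, it equals
$\Phi([\hat x,b]-[\hat x,\hat y])\in\Phi(\g)$.
\end{proof}

\begin{Lemma}[Jacobi and Bianchi Identities]\label{jacobi}
Let $B:=d^{(A,T)}R\oplus(d^{(A,T)}T-R\wedge\id)$, and let $\Phi(a)_0$ denote
the initial term of the series $\Phi(a)$. For all $a,b,c\in W$:
\[
 \cyc\,[a,[b,c]]\;=\;-\,B(x,y,z)-\cyc\Phi(a)_0(y,z).
\]
\end{Lemma}

\begin{proof}
By the definition of the bracket,
\begin{align*}
 [a,[b,c]]
 &=[a,[b,c]_0]_0-[a,\Omega(y,z)]_0-\Omega\big(x,\,Yz-Zy-T(y,z)\big)\\
 &=[a,[b,c]_0]_0-X\star\big(\Omega(y,z)\big)+\Omega(Yz,x)+\Omega(x,Zy)\\
 &\qquad-\Omega(T(y,z),x)+(0\oplus R_{y,z}x).
\end{align*}
In the cyclic sum the first term drops out, and $\Omega(Yz,x)+\Omega(x,Zy)$ may
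be replaced by $\Omega(Xy,z)+\Omega(y,Xz)$. Thus
\[
 \cyc\,[a,[b,c]]
 =-\cyc\Big((X\star\Omega)(y,z)+\Omega(T(y,z),x)-(0\oplus R_{y,z}x)\Big).
\]
Now substitute $X\star\Omega=A_x\star\Omega+\Phi(a)_0$, which holds by
(\ref{phi}).
\end{proof}

\begin{Theorem}[Weingart's Equations]\label{main}
For every triple $(A,R,T)$ on $V$ the following are equivalent.
\begin{enumerate}
\item[\rm(i)] It comes from a formal affine homogeneous space.
\item[\rm(ii)] The skew algebra $W$ has a Lie subalgebra containing $\hat V$.
\item[\rm(iii)] It satisfies the equations \eqref{bianchi} and \eqref{ricci}.
\end{enumerate}
In this case $\ker\Phi$ is the largest Lie subalgebra of $W$ containing
$\hat V$.
\end{Theorem}

\begin{proof}
The equivalence of (i) and (ii) is Lemma \ref{dict}. By (\ref{phi}) and
$\nabla^r\Omega=\nabla^rR\oplus\nabla^rT$, condition (iii) says that
\[
 B=0\qquad\text{and}\qquad\Phi([\hat x,\hat y])=0\quad\text{for all }x,y\in V.
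\]

Assume (iii). Then $\ker\Phi$ contains $\hat V$ by (\ref{phi}), is closed under
the bracket by Lemma \ref{comm}, and satisfies the Jacobi identity by Lemma
\ref{jacobi}. This proves (ii).

Conversely, let $\g\supset\hat V$ be a Lie subalgebra. Lemma \ref{jacobi}
applied to $\hat x,\hat y,\hat z$ gives $B=0$. Applied to $a,\hat y,\hat z$ it
then gives $\Phi(a)_0=0$ for all $a\in\g$. So $\Phi(\g)$ contains no series of
order $0$, and by Corollary \ref{lower} none of any order. Hence
$\g\subset\ker\Phi$. This proves the last assertion, and it proves (iii)
because $[\hat x,\hat y]\in\g$.
\end{proof}

\noindent
The calculation in Lemma \ref{comm} also shows what the equations (\ref{ricci})
mean. For $a=\hat x$ and $b=\hat y$ it turns them into
\[
 \iota_y\iota_xS-\iota_x\iota_yS\;=\;R_{x,y}\star S-\iota_{T(x,y)}S,
\]
which is the Ricci identity for all covariant derivatives of $R$ and $T$ at
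once.

\section{Finiteness and Parallel Geometric Structures}
\label{finite}

Two complements to the theorem are discussed in \cite{W}: the system
(\ref{ricci}) may be truncated, and the connection may be required to preserve
a metric or another first order structure. Both follow from the remark that
$\kk\oplus V$ is a subalgebra of $W$ containing $\hat V$ whenever
$\kk\subset\End V$ is a Lie subalgebra containing the values of $A$ and $R$.

\begin{Corollary}[Finitely Many Equations]
If $A$ and $R$ take values in a Lie subalgebra $\kk\subset\End V$, then the
equations \eqref{ricci} with $r<\dim\kk$ imply all the others. In particular
those with $r<(\dim V)^2$ always suffice.
\end{Corollary}

\begin{proof}
Suppose that some $\Phi([\hat x,\hat y])$ is nonzero, of order $r$, so that
(\ref{ricci}) fails for this $r$. By Corollary \ref{lower} the space
$\Phi(\kk\oplus V)=\kk\star S$ contains series of orders $0,\dots,r$. These are
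linearly independent, so $r<\dim\kk$.
\end{proof}

\begin{Corollary}[Parallel Structures]
Let $\kk\subset\End V$ be a Lie subalgebra. A triple comes from a formal affine
homogeneous space with $\alpha(\g)\subset\kk$ in the chosen frame if and only
if $A$ and $R$ take values in $\kk$ and the equations \eqref{bianchi} and
\eqref{ricci} hold.
\end{Corollary}

\begin{proof}
Necessity follows from $A_x=\alpha_{\sigma x}$, formula (\ref{rt}) and Theorem
\ref{main}. For sufficiency, apply the construction in Lemma \ref{dict} to the
Lie subalgebra $\ker\Phi\cap(\kk\oplus V)$.
\end{proof}

\noindent
The torsion free and reductive versions \cite[Corollaries 4.9 and 4.10]{W} are
the cases $T=0$ and $A=0$ of Theorem \ref{main}. In the second case $Q=0$ and
$S=(\Omega,0,0,\dots)$, so (\ref{ricci}) reduces to $R\circledast T=0$ and
$R\circledast R=0$, and $\ker\Phi$ is the direct sum of $V$ and the joint
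stabilizer of $R$ and $T$.

\end{document}
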